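\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks

\title{On the Adler--Bobenko--Suris Equations as B\"acklund Transformations\\
of the Discrete Krichever--Novikov Equation: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levi, Petrera, Scimiterna and Yamilov showed that the Adler--Bobenko--Suris (ABS)
equations are B\"acklund transformations for particular cases of Yamilov's discrete
Krichever--Novikov (YdKN) equation, which in turn are their three-point symmetries.
We derive this theorem, with its non-autonomous part, from one elementary identity
that holds for every affine linear polynomial in four variables. By this identity
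the two vertical edges of a lattice square contribute opposite amounts to the
compatibility condition. No field has to be eliminated, and consistency around a cube
is not used. The same argument covers the equations of Tongas, Tsoubelis and Xenitidis
and their two-periodic extension.
\end{abstract}

\section{Introduction}

An integrable equation on the square lattice can often be read as a rule which takes
one solution of a differential-difference equation, placed on a row of the lattice, to
another solution, placed on the next row. For the equations classified by Adler,
Bobenko and Suris \cite{abs}, the differential-difference equation was identified by
Levi, Petrera, Scimiterna and Yamilov \cite[Proposition~2]{lpsy}. It is always a
particular case of the YdKN equation \cite{y83}, and this remains true when one of the
two lattice parameters varies from row to row. For (Q4) the connection had been
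pointed out by Adler and Suris \cite{asu}.

The difficulty of the theorem lies in the compatibility of the lattice equation with
the flow. In \cite{lpsy} this is taken from Rasin and Hydon \cite{rh}, who treat the
ABS equations one at a time, and from Tongas, Tsoubelis and Xenitidis (TTX)
\cite[Proposition~3]{ttx}, who treat all affine linear equations with the symmetries of
the square. The TTX proof, which also classifies the symmetries in the generic case,
first shows that the vertices outside a given square drop out of the determining
equation, and then eliminates one more vertex by means of the lattice equation.
Xenitidis \cite{x} carried this proof over to Viallet's equation $Q_V$ \cite{v}. In the
recent paper \cite{k} compatibility is checked by explicit substitution. For a
two-periodic extension of $Q_V$, Gubbiotti, Scimiterna and Levi report in the preprint
\cite{gsl} that the computation was too heavy to complete.

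Here we replace these computations by a reflection argument. We split the
compatibility condition into the terms from the left edge of the square and those from
the right edge. Taylor's formula gives the first half in closed form. The result is
symmetric in left and right, while the flow changes sign under reflection, so the two
halves cancel. The expression of the flow through an edge polynomial, and the fact that
the outer vertices drop out, are due to \cite{ttx}. The closed form and its use in
place of elimination are, as far as we know, new.

Section~\ref{s2} fixes the notation and recalls the edge polynomials of the ABS
equations. Section~\ref{s3} contains the proof of the theorem. Section~\ref{s4}, on
which that proof does not depend, applies the same identity to two-periodic equations
and to higher symmetries. Some remarks are collected in Section~\ref{s5}.

\section{A review of the ABS and YdKN equations}\label{s2}

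We write $u_{k,l}$ for the complex field at the site $(n+k,m+l)$ and consider equations
\[
Q(u,x,v,y)=0,\qquad (u,x,v,y)=(u_{0,0},u_{1,0},u_{0,1},u_{1,1}),
\]
where $Q$ is \emph{affine linear}, that is, of degree at most one in each argument. The
subscripts $u,x,v,y$ denote partial derivatives. The ABS equations have the form
\begin{gather}
Q=a_0uxvy+a_1(uxv+uxy+uvy+xvy)+a_2(uy+xv)\nonumber\\
\qquad{}+\bar a_2(ux+vy)+\tilde a_2(uv+xy)+a_3(u+x+v+y)+a_4. \label{Q}
\end{gather}
For (H1)--(H3) and (Q1)--(Q3) one has $a_0=a_1=0$, and the other coefficients are
listed in Table~\ref{t1}. For (Q4), with $a^2=4\alpha^3-g_2\alpha-g_3$,
$b^2=4\beta^3-g_2\beta-g_3$ and $G=g_2/4$,
\begin{gather*}
a_0=a+b,\quad a_1=-a\beta-b\alpha,\quad a_2=a\beta^2+b\alpha^2,\quad
a_3=\tfrac12g_3a_0-Ga_1,\quad a_4=G^2a_0-g_3a_1,\\
\bar a_2=\frac{ab(a+b)}{2(\alpha-\beta)}+a\beta^2-(2\alpha^2-G)b,\qquad
\tilde a_2=\frac{ab(a+b)}{2(\beta-\alpha)}+b\alpha^2-(2\beta^2-G)a.
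\end{gather*}
Each of these polynomials is invariant up to sign under $x\leftrightarrow v$,
$\alpha\leftrightarrow\beta$ (and $a\leftrightarrow b$). They also satisfy, with plus
signs, the reflection conditions
\begin{equation}\label{klein}
Q(x,u,y,v)=\pm Q(u,x,v,y),\qquad Q(v,y,u,x)=\pm Q(u,x,v,y).
\end{equation}

\begin{table}[t]\centering\small
\caption{Coefficients of the ABS equations with $a_0=a_1=0$.}\label{t1}
\medskip
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|ccccc}
 & $a_2$ & $\bar a_2$ & $\tilde a_2$ & $a_3$ & $a_4$\\ \hline
H1 & $0$ & $1$ & $-1$ & $0$ & $\beta-\alpha$\\
H2 & $0$ & $1$ & $-1$ & $\beta-\alpha$ & $\beta^2-\alpha^2$\\
H3 & $0$ & $\alpha$ & $-\beta$ & $0$ & $\delta(\alpha^2-\beta^2)$\\
Q1 & $\beta-\alpha$ & $\alpha$ & $-\beta$ & $0$ & $\delta^2\alpha\beta(\alpha-\beta)$\\
Q2 & $\beta-\alpha$ & $\alpha$ & $-\beta$ & $\alpha\beta(\alpha-\beta)$ &
 $-\alpha\beta(\alpha-\beta)(\alpha^2-\alpha\beta+\beta^2)$\\
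Q3 & $\beta^2-\alpha^2$ & $\beta(\alpha^2-1)$ & $-\alpha(\beta^2-1)$ & $0$ &
 $\delta^2(\beta^2-\alpha^2)(\alpha^2-1)(\beta^2-1)/(4\alpha\beta)$
\end{tabular}
\end{table}

For a polynomial $p(u,x)=A(u)x^2+2B(u)x+C(u)$ put
\[
F_p(u;x,x')=\frac{p(u,x)}{x-x'}-\frac12\,p_x(u,x)
=\frac{A(u)xx'+B(u)(x+x')+C(u)}{x-x'} .
\]
The second expression shows that
\begin{equation}\label{odd}
F_p(u;x',x)=-F_p(u;x,x').
\end{equation}
In this notation the YdKN equation is
\begin{gather}
\frac{du_n}{d\ep}=F_r(u_n;u_{n+1},u_{n-1}),\label{ydkn}\\
r(u,x)=c_1u^2x^2+2c_2ux(u+x)+c_3(u^2+x^2)+2c_4ux+2c_5(u+x)+c_6,\label{r}
\end{gather}
with the same constants $c_1,\dots,c_6$ as in \cite{lpsy}.

\subsection{Edge polynomials}\label{s21}

Following \cite{abs}, we attach to the lower edge, the upper edge and one diagonal of
the square the polynomials
\[
h(u,x)=Q_vQ_y-QQ_{vy},\qquad \tilde h(v,y)=Q_uQ_x-QQ_{ux},\qquad
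w(v,x)=Q_uQ_y-QQ_{uy}.
\]
Each depends only on the two variables shown and has degree at most two in either of
them. Up to sign, $h$ is the determinant of the fractional linear map $v\mapsto y$
defined by $Q=0$. If \eqref{klein} holds, then $h$ is symmetric, hence of the
form~\eqref{r}, and $\tilde h$ is the same polynomial as $h$.

For the ABS equations the dependence of $h$ on $\beta$ splits off as a factor
\cite{abs}:
\begin{equation}\label{fact}
h(u,x)=\kappa(\alpha,\beta)\,r(u,x;\alpha),
\end{equation}
where $\kappa$ and the coefficients of $r$ are given in Table~\ref{t2}. These
coefficients are exactly the ones listed in \cite{lpsy}. We always assume
$\kappa\neq0$. This is the non-degeneracy condition
$\partial u_{1,1}/\partial u_{0,1}\not\equiv0$, which is also imposed in \cite{lpsy}.

\begin{table}[t]\centering\small
\caption{The factorization $h=\kappa r$.}\label{t2}
\medskip
\renewcommand{\arraystretch}{1.4}
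\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|c|cccccc}
 & $\kappa$ & $c_1$ & $c_2$ & $c_3$ & $c_4$ & $c_5$ & $c_6$\\ \hline
H1 & $\alpha-\beta$ & $0$ & $0$ & $0$ & $0$ & $0$ & $1$\\
H2 & $\alpha-\beta$ & $0$ & $0$ & $0$ & $0$ & $1$ & $2\alpha$\\
H3 & $(\beta^2-\alpha^2)/2$ & $0$ & $0$ & $0$ & $1$ & $0$ & $2\alpha\delta$\\
Q1 & $\beta(\beta-\alpha)$ & $0$ & $0$ & $-1$ & $1$ & $0$ & $\alpha^2\delta^2$\\
Q2 & $\beta(\alpha-\beta)$ & $0$ & $0$ & $1$ & $-1$ & $-\alpha^2$ & $\alpha^4$\\
Q3 & $(\beta^2-\alpha^2)(\beta^2-1)/(4\alpha)$ & $0$ & $0$ & $-4\alpha^2$ &
 $2\alpha(\alpha^2+1)$ & $0$ & $-(\alpha^2-1)^2\delta^2$\\
Q4 & $a_1^2-a_0\bar a_2$ & $1$ & $-\alpha$ & $\alpha^2$ & $G-\alpha^2$ &
 $\alpha G+g_3/2$ & $G^2+\alpha g_3$
\end{tabular}
\end{table}

Formula \eqref{fact} is well known and serves only to name the constants $c_i$, but we
show how to check it by hand. For the polynomial \eqref{Q}, the coefficients
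$k_1,\dots,k_6$ of $h$, arranged as in \eqref{r}, are (cf.~\cite{gsl})
\begin{alignat*}{3}
k_1&=a_1^2-a_0\bar a_2,\qquad & 2k_2&=a_1(a_2+\tilde a_2-\bar a_2)-a_0a_3,\qquad &
k_3&=a_2\tilde a_2-a_1a_3,\\
k_6&=a_3^2-\bar a_2a_4, & 2k_5&=a_3(a_2+\tilde a_2-\bar a_2)-a_1a_4, &
2k_4&=a_2^2+\tilde a_2^2-\bar a_2^2-a_0a_4 .
\end{alignat*}
Inserting Table~\ref{t1} gives the first six rows of Table~\ref{t2}.

For (Q4) we use the third point of a chord of the cubic, as in Nijhoff's form of this
equation \cite{n}. Divide all the coefficients of $Q$ by $\alpha-\beta$, which rescales
the $k_i$ by a common factor, and keep their names. Then $a_0\alpha+a_1=a$ and
$a_0\beta+a_1=-b$, so that for some $\gamma$
\[
4t^3-g_2t-g_3-(a_0t+a_1)^2=4(t-\alpha)(t-\beta)(t-\gamma).
\]
Differentiation at $t=\alpha$ and $t=\beta$ gives $\bar a_2=a_2-b(\alpha-\gamma)$ and
$\tilde a_2=a_2+a(\beta-\gamma)$. With $S=\beta+\gamma$ and $P=\beta\gamma$, comparison
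of coefficients gives $a_0^2=4(\alpha+S)$, $G=-\frac12a_0a_1-\alpha S-P$ and
$g_3=4\alpha P-a_1^2$. Thus
\[
a_2=-\beta a-\alpha a_1,\quad \tilde a_2=-\gamma a-\alpha a_1,\quad
\bar a_2=-a_0P-a_1S,\quad a_3=2\alpha a_0P+a_1(\alpha S+P),
\]
where $a=a_0\alpha+a_1$, and therefore
\[
k_1=a_0^2P+a_0a_1S+a_1^2,\qquad k_2=-\alpha k_1,\qquad k_3=\alpha^2k_1,\qquad
a_2+\tilde a_2+\bar a_2=Ga_0 .
\]
The last relation and the definitions of $a_3$, $a_4$ yield $k_4=Gk_1-k_3$,
$k_5=\frac12g_3k_1-Gk_2$ and $k_6=G^2k_1-g_3k_2$. This is the last row of
Table~\ref{t2}.

\section{Three-point symmetries and B\"acklund transformations}\label{s3}

\subsection{An identity for affine linear polynomials}

Define
\[
\Delta=Q_uQ_xQ_{vy}+Q_vQ_yQ_{ux}-Q_uQ_yQ_{vx}-Q_vQ_xQ_{uy}.
\]
This expression is unchanged when the letters $(u,v)$ are exchanged with $(x,y)$.

\begin{lemma}\label{lem}
Let $Q$ be any affine linear polynomial, and let $Q(u,x,v,y)=Q(u,x',v,y')=0$ with
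$x'\ne x$, $y'\ne y$. Then, with all derivatives of $Q$ taken at $(u,x,v,y)$,
\begin{gather}
Q_u\,F_h(u;x,x')+Q_v\,F_{\tilde h}(v;y,y')=\tfrac12\Delta,\label{half}\\
F_{\tilde h}(v;y,y')=-F_w(v;x,x').\label{diag}
\end{gather}
\end{lemma}

\begin{proof}
Taylor's formula gives $0=(x'-x)Q_x+(y'-y)Q_y+(x'-x)(y'-y)Q_{xy}$, that is,
\[
\theta:=\frac{2Q_y}{x-x'}-Q_{xy}=-\Big(\frac{2Q_x}{y-y'}-Q_{xy}\Big).
\]
Since $Q=0$, we have $h=Q_vQ_y$ and $h_x=Q_vQ_{xy}+Q_yQ_{vx}-Q_xQ_{vy}$. This gives the
first of the formulas
\begin{align*}
2F_h(u;x,x')&=\phantom{-}\theta Q_v+Q_xQ_{vy}-Q_yQ_{vx},\\
2F_{\tilde h}(v;y,y')&=-\theta Q_u+Q_yQ_{ux}-Q_xQ_{uy},
\end{align*}
and the second follows by exchanging the letters $(u,x)$ with $(v,y)$. Multiply them by
$Q_u$ and $Q_v$ respectively and add. The terms with $\theta$ cancel, and \eqref{half}
remains. Exchanging only $u$ with $v$ in the first formula gives
$2F_w(v;x,x')=\theta Q_u+Q_xQ_{uy}-Q_yQ_{ux}$, which is \eqref{diag}.
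\end{proof}

\subsection{Two adjacent rows}

Consider sequences $u_n$, $v_n$, $n\in\mathbb Z$, related by
\begin{equation}\label{bt}
Q(u_n,u_{n+1},v_n,v_{n+1})=0 .
\end{equation}
We suppose that $u_{n+1}\ne u_{n-1}$ and $v_{n+1}\neq v_{n-1}$, so that the right-hand
sides of the YdKN equation,
\[
f_n=F_r(u_n;u_{n+1},u_{n-1}),\qquad \tilde f_n=F_r(v_n;v_{n+1},v_{n-1}),
\]
are defined. Derivatives of $Q$ are now taken at $(u_n,u_{n+1},v_n,v_{n+1})$.

\begin{proposition}\label{prop}
Let $Q$ be affine linear and satisfy \eqref{klein}, and let $h=\kappa r$ with a constant
$\kappa\ne0$.
\begin{enumerate}
\item[\rm(i)] The flow \eqref{ydkn} is compatible with \eqref{bt}: on solutions of
\eqref{bt},
\begin{equation}\label{cc}
Q_uf_n+Q_v\tilde f_n+Q_xf_{n+1}+Q_y\tilde f_{n+1}=0 .
\end{equation}
\item[\rm(ii)] Let $u_n(\ep)$ solve \eqref{ydkn}, with $r(u_n,u_{n+1})\ne0$ for all $n$,
and let the differentiable functions $v_n(\ep)$ satisfy \eqref{bt}. Then $v_n(\ep)$ solves
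\eqref{ydkn} if and only if $v_0$ solves the Riccati equation
\begin{equation}\label{ric}
\kappa\,\frac{dv_0}{d\ep}=-F_w(v_0;u_1,u_{-1}).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{klein}, the equations on the two neighbouring squares can be written as
\[
Q(u_n,u_{n-1},v_n,v_{n-1})=0,\qquad Q(u_{n+2},u_{n+1},v_{n+2},v_{n+1})=0 .
\]
Apply \eqref{half} to \eqref{bt} and the first of them. Then apply it to \eqref{bt} and
the second, with the roles of $(u,v)$ and $(x,y)$ exchanged. The exchange preserves
$\Delta$ and the symmetric polynomial $h=\tilde h=\kappa r$. It puts the two neighbours in
the reverse order, which by \eqref{odd} produces a sign. Hence
\begin{equation}\label{halves}
Q_uf_n+Q_v\tilde f_n=\frac{\Delta}{2\kappa},\qquad
Q_xf_{n+1}+Q_y\tilde f_{n+1}=-\frac{\Delta}{2\kappa},
\end{equation}
and the sum is \eqref{cc}.

(ii) As in \cite{lpsy}, put $\Xi_n=dv_n/d\ep-\tilde f_n$. Differentiating \eqref{bt} and
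subtracting \eqref{cc}, we get $Q_v\Xi_n+Q_y\Xi_{n+1}=0$. Since
$Q_vQ_y=\kappa r(u_n,u_{n+1})\ne0$, all the $\Xi_n$ vanish if and only if $\Xi_0$ does. By
\eqref{diag}, the equation $\Xi_0=0$ is \eqref{ric}.
\end{proof}

Part (ii) says that \eqref{bt} is a B\"acklund transformation of \eqref{ydkn}. Given the
solution $u_n$, take any solution $v_0$ of \eqref{ric} and compute the other $v_n$ from
\eqref{bt}, by invertible fractional linear maps. As long as the $v_n$ are finite and
$v_{n+1}\ne v_{n-1}$, they form a new solution, which contains one integration constant.
For the ABS equations, the linear form of this construction is the Lax pair of~\cite{x}.

\subsection{The ABS equations}

We can now prove \cite[Proposition~2]{lpsy}.

\begin{theorem}\label{thm}
Let $Q=0$ be one of the equations {\rm(H1)--(H3)}, {\rm(Q1)--(Q4)}, and let
$r(\cdot,\cdot\,;\alpha)$ have the coefficients of Table~{\rm\ref{t2}}.
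\begin{enumerate}
\item[\rm(a)] Let $\alpha$ be constant, and let $\beta=\beta_m$ be constant or not. Then the
passage from row $m$ to row $m+1$ is a B\"acklund transformation, with parameter
$\beta_m$, of the YdKN equation \eqref{ydkn} with $r=r(\cdot,\cdot\,;\alpha)$, and
\[
\frac{du_{0,0}}{d\ep}=F_{r(\cdot,\cdot\,;\alpha)}(u_{0,0};u_{1,0},u_{-1,0})
\]
is a generalized symmetry of the lattice equation.
\item[\rm(b)] Let $\beta$ be constant, and let $\alpha=\alpha_n$ be constant or not. Then the
passage from column $n$ to column $n+1$ is a B\"acklund transformation, with parameter
$\alpha_n$, of the YdKN equation with $r=r(\cdot,\cdot\,;\beta)$, and
\[
\frac{du_{0,0}}{d\ep}=F_{r(\cdot,\cdot\,;\beta)}(u_{0,0};u_{0,1},u_{0,-1})
\]
is a generalized symmetry of the lattice equation.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop} to the rows $m$ and $m+1$, with
$\kappa=\kappa(\alpha,\beta_m)$. By \eqref{fact} the polynomial $r$ is the same for all $m$,
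so (i) is the symmetry condition and (ii) is the B\"acklund property. This proves (a).
The exchange $x\leftrightarrow v$, $\alpha\leftrightarrow\beta$ turns (a) into (b).
\end{proof}

After $N$ steps one obtains a solution of \eqref{ydkn} containing $N$ integration
constants and $N$ parameters $\beta_m$. The TTX equations also satisfy \eqref{klein}, in
both lattice directions. Proposition~\ref{prop} with $r=h$ therefore proves the
corresponding statement of \cite[Section~4.4]{lpsy} as well.

\section{Further consequences}\label{s4}

\subsection{Two-periodic equations}

Lemma~\ref{lem} assumes no symmetry of $Q$. Start from an arbitrary affine linear
polynomial $Q^{0,0}$ and extend it over the lattice by reflections:
\[
Q^{n+1,m}(u,x,v,y)=Q^{n,m}(x,u,y,v),\qquad Q^{n,m+1}(u,x,v,y)=Q^{n,m}(v,y,u,x).
\]
This is the sixteen-parameter equation of \cite{gsl}. Its edge polynomials satisfy
$h^{n+1,m}(x,u)=h^{n,m}(u,x)$ and $h^{n,m+1}=\tilde h^{n,m}$, and the equations on the
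left and right neighbours of a square are reflections of the equation on that square.
Nothing else was used to obtain \eqref{halves}, so these formulas hold with $\kappa=1$.
Hence
\[
\frac{du_{0,0}}{d\ep}=F_{h^{n,m}}(u_{0,0};u_{1,0},u_{-1,0})
\]
is a generalized symmetry, and likewise in the $m$-direction. This is the general case
left unproved in the preprint \cite{gsl}.

\subsection{Higher symmetries}

In \cite{lpsy} higher flows $du_n/d\ep_i=f_n^{(i)}$ are generated from $f_n^{(0)}=f_n$ by
the master symmetry of \cite{asy}:
\begin{equation}\label{ms}
f_n^{(i+1)}=\frac{df_n^{(i)}}{d\tau}-n\frac{df_n}{d\ep_i},\qquad
\frac{du_n}{d\tau}=nf_n,\qquad 2\partial_\tau r=rr_{ux}-r_ur_x .
\end{equation}
Their compatibility with the lattice equation is stated there without a general proof.
Hierarchies of symmetries were later constructed in \cite{x} for the ABS equations and in
\cite{mwx} for $Q_V$. Formulas \eqref{halves} give a direct argument.

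\begin{proposition}
Under the assumptions of Proposition~{\rm\ref{prop}}, every flow $f^{(i)}$ is compatible
with \eqref{bt}, wherever it is defined and $r(u_n,u_{n+1})\neq0$.
\end{proposition}

\begin{proof}
Since $f^{(i)}$ is homogeneous in the coefficients of $r$, we may take $r=h$. Let the
coefficients of $Q$ evolve by
\[
2\partial_\tau Q=-D,\qquad
D=\det\begin{pmatrix}Q&Q_x&Q_y\\ Q_u&Q_{ux}&Q_{uy}\\ Q_v&Q_{vx}&Q_{vy}\end{pmatrix}.
\]
Differentiating by rows or columns shows that $D$ is affine linear. It satisfies
\eqref{klein} with the same signs as $Q$, and $D=-\Delta$ when $Q=0$.

We claim that $2\partial_\tau h=hh_{ux}-h_uh_x$. Both sides are polynomials in $u$, $x$ and
the coefficients of $Q$. So we may assume $E:=Q_{vy}\ne0$ and choose $v$, $y$ with
$Q_v=Q_y=0$. At such a point $2\partial_\tau h=ED+QD_{vy}$, where
\[
D=E(QQ_{ux}-Q_uQ_x)-QQ_{uy}Q_{vx},\qquad D_{vy}=Q(EE_{ux}-E_uE_x)-EQ_{uv}Q_{xy}.
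\]
Also $h=-QE$, $h_u=-(QE)_u$, $h_x=-(QE)_x$ and
$h_{ux}=Q_{uv}Q_{xy}+Q_{uy}Q_{vx}-(QE)_{ux}$. The claim follows on substitution.

Now regard $u_n$, $v_n$ and the coefficients of $Q$ as variables. Let $X_0$ be the vector
field with components $(f_n,\tilde f_n,0)$, and $Y$ the one with components
$(nf_n,n\tilde f_n,-D/2)$. By \eqref{halves}, $X_0$ is tangent to the set defined by
\eqref{bt}. So is $Y$, because on that set
\[
Y\big(Q(u_n,u_{n+1},v_n,v_{n+1})\big)
=\tfrac n2\Delta-\tfrac{n+1}2\Delta+\tfrac12\Delta=0 .
\]
Each component of these fields involves finitely many sites, and any finite segment of
the system \eqref{bt} defines a smooth manifold where $h\ne0$. Hence the commutators
$X_{i+1}=[Y,X_i]$ are tangent as well. They leave the coefficients of $Q$ fixed, and by
the claim and \eqref{ms} they act on each row as the flows $f^{(i+1)}$.
\end{proof}

\section{Concluding remarks}\label{s5}

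The proof of Theorem~\ref{thm} consists of Lemma~\ref{lem}, applied once on each side of
a square, and of the sign rule \eqref{odd}. The special form of the ABS equations enters
only through the factorization \eqref{fact}. That is why their parameter $\beta$ may
depend on the row: it changes the factor $\kappa$ but not the flow.

Theorem~\ref{thm}, like the proposition of \cite{lpsy} that it reproves, exhibits
symmetries and does not classify them. The classification results of \cite{rh,ttx} are
neither used nor reproved here. The Miura transformations of \cite[Section~3]{lpsy} are
independent of the theorem and already have a short derivation there.

\end{document}
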